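\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bbox}{\,\Box\,}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\tinj}{\mathbin{\check{\otimes}}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unexpected automorphisms in tensor products of cones]{Unexpected automorphisms in tensor products of cones and normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Al-Safi and Richens conjectured that a maximal tensor product of irreducible state spaces has no reversible transformations other than local ones and permutations of the factors. We prove this whenever the factors are not tensor products themselves, and we determine all exceptions otherwise. More generally, irreducible convex cones factor uniquely into primes under both the minimal and the maximal tensor product, and every isomorphism permutes the prime factors. The same holds for projective and injective tensor products of finite-dimensional normed spaces. For arbitrary factors we describe all automorphisms of the product and decide when they can generate entanglement, which settles the second part of the conjecture. The proofs rest on a Cartesian skeleton for sets of vectors, which turns tensor products into Cartesian products of graphs.
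\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{cone} we mean a closed convex cone with nonempty interior and without lines, in a nonzero finite-dimensional real vector space. A \emph{system} is a pair $(C,u)$, where $C$ is a cone and the \emph{unit} $u$ is a linear functional that is positive on $C\setminus\{0\}$. Isomorphisms of cones are linear, and isomorphisms of systems also preserve the units.

Let $C$ and $D$ be cones, with dual cones $C^*$ and $D^*$. Their \emph{minimal} and \emph{maximal tensor products} are
\[
C\tmin D=\mathrm{conv}\{x\otimes y:x\in C,\ y\in D\}\ \text{ and }\ C\tmax D=(C^*\tmin D^*)^*.
\]
For systems, the unit of either product is the tensor product of the units. We treat the following classes of \emph{objects} together, each with either of its two products:
\begin{itemize}
\item cones, with the minimal or the maximal product;
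\item systems, with the minimal or the maximal product;
\item nonzero finite-dimensional normed spaces over $\mathbb{R}$ or over $\mathbb{C}$, with the projective or the injective tensor product, and with surjective linear isometries as isomorphisms.
\end{itemize}
In each statement one class and one product $\otimes$ are fixed. For cones and systems, $\oplus$ is the usual direct sum. For normed spaces it is the $\ell_1$-sum when $\otimes$ is projective and the $\ell_\infty$-sum when $\otimes$ is injective. An object is \emph{irreducible} if it is not a direct sum of two objects.

Given objects $A_1,\ldots,A_n$, a permutation $\sigma$ and isomorphisms $T_i\colon A_{\sigma(i)}\to A_i$, the formula
\begin{equation}\label{eq:expected}
x_1\otimes\cdots\otimes x_n\longmapsto T_1x_{\sigma(1)}\otimes\cdots\otimes T_nx_{\sigma(n)}
\end{equation}
defines an automorphism of $A_1\otimes\cdots\otimes A_n$. Borrowing a word from the theory of graph products~\cite{WQX}, we call all other automorphisms \emph{unexpected}.

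Unexpected automorphisms matter in the foundations of physics. There, systems are the state spaces of general probabilistic theories, automorphisms are the reversible transformations, and the unexpected ones are the reversible interactions. The maximal product is the composite that allows all non-signalling correlations. Gross, M\"uller, Colbeck and Dahlsten~\cite{GMCD} proved that it admits no reversible interactions in the theory known as boxworld. Al-Safi and Short~\cite{AS} extended this to non-classical boxworld systems that need not be identical. Al-Safi and Richens~\cite{AR} then treated systems satisfying a dichotomy condition, such as balls, as well as the regular polygons other than the triangle. They also constructed interactions involving reducible systems.

A vector of a maximal product is \emph{separable} if it lies in the minimal product of the same factors. An automorphism \emph{generates entanglement} if it sends some separable vector to a non-separable one. In our terminology, the conjecture of~\cite{AR} reads as follows.

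\begin{conjecture}[Al-Safi and Richens]\label{conj}
Let $A$ be the maximal product of systems $A_1,\ldots,A_n$.
\begin{enumerate}[\rm(a)]
\item If every $A_i$ is irreducible, then $A$ has no unexpected automorphism.
\item Even if some $A_i$ are reducible, no automorphism of $A$ generates entanglement.
\end{enumerate}
\end{conjecture}

A proviso is needed, because a factor may be a composite itself. If $A_1=Q\otimes Q$ and $A_2=Q$, then one can exchange $A_2$ with half of $A_1$. The substance of part~(a) is that nothing else can happen, and the next definition lets us say this precisely.

\begin{definition}\label{def:refinement}
An object of dimension greater than $1$ is \emph{prime} if it is not isomorphic to a product of two objects of dimension greater than $1$. Two objects are \emph{coprime} if they have no common factor of dimension greater than $1$, up to isomorphism. A \emph{refinement} of an isomorphism $T\colon\bigotimes_{i=1}^mA_i\to\bigotimes_{j=1}^nB_j$ consists of objects $P_{ij}$ and isomorphisms
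\[
\alpha_i\colon\bigotimes_jP_{ij}\to A_i\ \text{ and }\ \beta_j\colon\bigotimes_iP_{ij}\to B_j
\]
such that
\begin{equation}\label{eq:refinement}
T\circ(\alpha_1\otimes\cdots\otimes\alpha_m)=(\beta_1\otimes\cdots\otimes\beta_n)\circ\Theta,
\end{equation}
where $\Theta\colon\bigotimes_i\bigotimes_jP_{ij}\to\bigotimes_j\bigotimes_iP_{ij}$ is the map that reorders the factors.
\end{definition}

Our main result makes no assumption on the shape or the symmetry of the factors.

\begin{theorem}\label{thm:main}
For each of the above classes and products, the following hold:
\begin{enumerate}[\rm(a)]
\item Every isomorphism between two products of irreducible objects has a refinement.
\item Every irreducible object of dimension greater than $1$ is a product of irreducible primes. If $A_1,\ldots,A_m,B_1,\ldots,B_n$ are irreducible primes and $T\colon\bigotimes_iA_i\to\bigotimes_jB_j$ is an isomorphism, then $m=n$ and $T$ has the form~\eqref{eq:expected} with isomorphisms $T_j\colon A_{\sigma(j)}\to B_j$.
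\item Let $A_1,\ldots,A_n$ be irreducible objects of dimension greater than $1$. Their product has no unexpected automorphism if and only if, for all $i\neq j$, the objects $A_i$ and $A_j$ are coprime or are both prime.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj}\,(a) holds for all prime systems, and it holds for all irreducible systems once these are split into their prime constituents. For the minimal product of quantum systems, the absence of unexpected automorphisms is due to Alfsen and Shultz~\cite{AlS} and to Friedland, Li, Poon and Sze~\cite{FLPS}. A related no-interaction result for theories without entanglement, concerning locally reversible interactions, is in~\cite{RSA}.

Now let $A_1,\ldots,A_n$ be arbitrary objects. Each is uniquely a direct sum of irreducible summands (Lemma~\ref{lem:summands}), and we fix a prime factorization of every summand. A summand of dimension $1$ has the empty factorization. The product $A_1\otimes\cdots\otimes A_n$ is the direct sum of its \emph{sectors} $A_1'\otimes\cdots\otimes A_n'$, where $A_i'$ runs over the irreducible summands of $A_i$. The prime factors of $A_i'$, counted with multiplicity, are the \emph{atoms of party $i$} in this sector. A \emph{matching} between two sectors, which may coincide, is a bijection between their sets of atoms that sends each atom to an isomorphic one.

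\begin{theorem}\label{thm:reducible}
Let $A_1,\ldots,A_n$ be objects, and let $A$ be their product.
\begin{enumerate}[\rm(a)]
\item The automorphisms of $A$ are exactly the linear maps that permute the sectors and act on each sector as a tensor product of isomorphisms between atoms, arranged according to a matching.
\item Suppose that $A$ is a maximal product of systems. Then some automorphism of $A$ generates entanglement if and only if some matching sends two atoms of one party to atoms of different parties.
\end{enumerate}
\end{theorem}

In particular, Conjecture~\ref{conj}\,(b) holds when every irreducible summand of every $A_i$ is prime or one-dimensional. It can fail when the $A_i$ are merely prime; see Remark~\ref{rem:counter}.

Our next application comes from conic optimization. The \emph{Lyapunov rank} $\beta(C)$ of a cone is the dimension of the Lie group $\Aut(C)$; see~\cite{GT}. Let $\pi(C,D)$ be the cone of linear maps sending $C$ into $D$. Orlitzky~\cite{Orl} asked whether $\beta(\pi(C,C))$ can be computed, possibly in terms of $\beta(C)$, and showed that it equals $\beta(C)^2$ for polyhedral $C$. Part~(b) below answers this for all cones.

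\begin{corollary}\label{cor}
The following hold:
\begin{enumerate}[\rm(a)]
\item For arbitrary objects, $A\otimes B\cong A\otimes B'$ implies $B\cong B'$.
\item If cones $C$ and $D$ have $s$ and $t$ irreducible summands respectively, then $\beta(\pi(C,D))=t\beta(C)+s\beta(D)-st$.
\end{enumerate}
\end{corollary}

For finite-dimensional normed spaces $X$ and $Y$, the space of operators from $X$ to $Y$ is the injective product of $X^*$ and $Y$. Hence Theorem~\ref{thm:reducible}\,(a) describes the linear isometries of every induced matrix norm. In infinite dimensions, Jarosz~\cite{Jar} described the isometries between two-fold injective products of real Banach spaces when one factor on each side has a strictly convex dual. Our last theorem complements his. A nonempty set of nonzero vectors is \emph{connected} if it cannot be split into two nonempty parts whose spans meet only in $0$. Write $\ext(X^*)$ for the set of extreme points of the unit ball of $X^*$. This set is connected if, for example, $X^*$ is strictly convex.

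\begin{theorem}\label{thm:Banach}
Let $X_1,\ldots,X_m,Y_1,\ldots,Y_n$ be nonzero Banach spaces, all real or all complex, and suppose that each $\ext(X_i^*)$ is connected. Then every surjective linear isometry
\[
X_1\tinj\cdots\tinj X_m\to Y_1\tinj\cdots\tinj Y_n
\]
of completed injective products has a refinement by Banach spaces, with respect to $\tinj$.
\end{theorem}

Connectedness cannot be replaced here by the absence of $\ell_\infty$-decompositions; see Remark~\ref{rem:Fock}.

The method is taken from the work of Wang, Qin and Xia~\cite{WQX} on direct products of graphs. They read an unexpected automorphism on the Cartesian skeleton, where the rigidity of Cartesian products applies, and they convert the mixing of coordinates into a common factor. The skeleton of a graph goes back to Feigenbaum and Sch\"affer, Imrich, and Hammack and Imrich; see~\cite[Chapter~8]{HIK}. Our contribution is a skeleton defined by linear dependence alone. In a similar spirit, Kitaoka~\cite[Chapter~7]{Kit} applied graph products to the minimal vectors of tensor products of lattices. His graphs come from an inner product, which is not available here.

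Section~\ref{sec:prelim} translates objects into sets of vectors. Section~\ref{sec:skeleton} constructs the skeleton, and Section~\ref{sec:refine} derives a refinement theorem valid over any field. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining results in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Fix a field $k$ and a subgroup $\Lambda$ of $k^\times$. The span of a set $E$ of vectors is denoted by $\langle E\rangle$, and may have infinite dimension. A \emph{configuration} is a nonempty set $E$ of nonzero vectors such that $E\cap ke=\Lambda e$ for all $e\in E$. Its \emph{points} are the lines $[e]=ke$ with $e\in E$, and they form a set $[E]$. An \emph{isomorphism} from $E$ to $F$ is a linear bijection $\langle E\rangle\to\langle F\rangle$ that maps $E$ onto $F$. The \emph{product}
\[
E\otimes F=\{e\otimes f:e\in E,\ f\in F\}
\]
is a configuration spanning $\langle E\rangle\otimes\langle F\rangle$, and we identify $[E\otimes F]$ with $[E]\times[F]$. Refinements of isomorphisms of configurations are defined as in Definition~\ref{def:refinement}.

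Connectedness of a set of vectors is connectedness in the sense of matroid theory. We need the following standard facts.

\begin{lemma}\label{lem:connected}
Let $E$ and $F$ be nonempty sets of nonzero vectors.
\begin{enumerate}[\rm(a)]
\item There is a unique partition of $E$ into connected sets whose spans are independent. Two vectors lie in the same part if and only if they lie in a finite connected subset of $E$.
\item If $E$ is connected and consists of eigenvectors of a linear map on $\langle E\rangle$, then this map is a scalar.
\item If a set $\{e_l\otimes f_l:l\in I\}$ is connected, then so are $\{e_l:l\in I\}$ and $\{f_l:l\in I\}$. Moreover, $E\otimes F$ is connected if and only if $E$ and $F$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
A union of connected sets with a common vector is connected. Hence lying in a common finite connected subset is an equivalence relation on $E$, and its classes are connected. Choose inside each class a basis of its span. A minimal dependent set is finite and connected, so it lies in one class. Therefore the union of the chosen bases is independent, and so are the spans of the classes. In any partition with independent spans, each connected subset lies in a single part. This gives uniqueness and proves~(a). Statement~(b) holds because eigenspaces are independent.

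If $\{e_l\}$ splits between independent subspaces $V'$ and $V''$, then $\{e_l\otimes f_l\}$ splits between $V'\otimes W$ and $V''\otimes W$, where $W$ is the span of the $f_l$. This and symmetry give the first assertion of~(c) and one direction of the second. If $E$ and $F$ are connected, then so are all the sets $E\otimes f$ and $e\otimes F$. Each set of the first kind meets each set of the second, so their union $E\otimes F$ is connected.
\end{proof}

For a cone $A$, let $E(A)$ be the set of nonzero vectors on its extreme rays. This is a configuration for $\Lambda=\mathbb{R}_{>0}$. For a finite-dimensional normed space $A$, let $E(A)$ be the set of extreme points of its unit ball. This is a configuration for the group $\Lambda$ of scalars of modulus~$1$. Parts~(a) and~(b) of the next lemma are well known.

\begin{lemma}\label{lem:dictionary}
Let $A$ and $B$ be cones with the minimal product, or finite-dimensional normed spaces with the projective product.
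\begin{enumerate}[\rm(a)]
\item The isomorphisms $A\to B$ are the isomorphisms $E(A)\to E(B)$. The direct sum decompositions of $A$ correspond to the partitions of $E(A)$ into sets with independent spans.
\item $E(A\otimes B)=E(A)\otimes E(B)$.
\item If $E(A)\cong G\otimes H$ for configurations $G$ and $H$, then $G=E(P)$ for an object $P$ on $\langle G\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cone $A$ consists of the finite sums of elements of $E(A)$, and the unit ball of a normed space $A$ is the convex hull of $E(A)$. Also $E(A'\oplus A'')=E(A')\cup E(A'')$. These facts give~(a), and they give the inclusion $E(A\otimes B)\subseteq E(A)\otimes E(B)$ in~(b).

For the other inclusion, let $e\in E(A)$ and $f\in E(B)$. In the case of cones, suppose that $e\otimes f=\sum_lx_l\otimes y_l$ with nonzero $x_l\in A$ and $y_l\in B$. Take a functional $v$ that is positive on $B\setminus\{0\}$. Then $v(f)e=\sum_lv(y_l)x_l$, so each $x_l$ is a positive multiple of $e$. Likewise each $y_l$ is a positive multiple of $f$, and hence $e\otimes f$ is extreme. In the case of normed spaces, suppose that $e\otimes f=\sum_lt_lx_l\otimes y_l$ with unit vectors $x_l,y_l$ and positive numbers $t_l$ of sum $1$. Take a functional $v$ with $\|v\|=v(f)=1$. Then $e=\sum_lt_lv(y_l)x_l$, so $v(y_l)x_l=e$ for all $l$. Thus $x_l\otimes y_l=e\otimes y_l'$ with unit vectors $y_l'$, and $f=\sum_lt_ly_l'$ forces $y_l'=f$. Again $e\otimes f$ is extreme.

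For~(c), identify $E(A)$ with $G\otimes H$, and fix $g_0\in G$ and $h_0\in H$. In the case of cones, let $P=\{x\in\langle G\rangle:x\otimes h_0\in A\}$. This is a cone containing $G$. Take a functional $u$ that is positive on $A\setminus\{0\}$, and put $v(y)=u(g_0\otimes y)$, so that $v$ is positive on $H$. For $x\in P$, write $x\otimes h_0=\sum_lg_l\otimes h_l$ with $g_l\in G$ and $h_l\in H$. Then $v(h_0)x=\sum_lv(h_l)g_l$. Hence $G$ generates $P$, and $E(P)\subseteq G$.

In the case of normed spaces, let $P$ be $\langle G\rangle$ with the norm $\|x\|=\|x\otimes h_0\|$. Take $u$ with $\|u\|=u(g_0\otimes h_0)=1$ and define $v$ as before, so that $|v|\leq1$ on $H$ and $v(h_0)=1$. If $\|x\|\leq1$, then $x\otimes h_0$ is a convex combination $\sum_lt_lg_l\otimes h_l$, and so $x=\sum_lt_lv(h_l)g_l$ lies in the convex hull of $G$. Hence $E(P)\subseteq G$ here too. In both cases each $g\in G$ is extreme in $P$, because $g\otimes h_0$ is extreme in $A$.
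\end{proof}

Duality exchanges the minimal and maximal products of cones and preserves direct sums. It also exchanges the projective and injective products, and the $\ell_1$-sum and $\ell_\infty$-sum. The direct sum decompositions of a system are those of its cone. Lemmas~\ref{lem:connected} and~\ref{lem:dictionary} therefore give the following.

\begin{lemma}\label{lem:summands}
For each class and each product, every object has a unique decomposition as a direct sum of irreducible summands. The product distributes over direct sums, and $A\otimes B$ is irreducible if and only if $A$ and $B$ are.
\end{lemma}

\section{Cartesian skeletons of configurations}\label{sec:skeleton}

Graphs in this paper are simple and may be infinite. In the \emph{Cartesian product} $\Gamma\Bbox\Sigma$, two pairs of vertices are adjacent when they agree in one coordinate and are adjacent in the other.

\begin{definition}\label{def:skeleton}
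Let $E$ be a connected configuration. For $a,b\in[E]$, let $r(a,b)$ be the least dimension of $\langle X\rangle$, taken over the finite connected subsets $X$ of $E$ that meet both lines $a$ and $b$. A pair $\{a,b\}$ of distinct points is \emph{dispensable} if there is a point $c\in[E]$ with
\[
r(a,c)<r(a,b)\ \text{ and }\ r(c,b)<r(a,b).
\]
The \emph{Cartesian skeleton} $S(E)$ is the graph on $[E]$ whose edges are the pairs of distinct points that are not dispensable.
\end{definition}

The number $r(a,b)$ is finite by Lemma~\ref{lem:connected}\,(a), and $r(a,a)=1$. An isomorphism of connected configurations preserves $r$, and so induces an isomorphism of skeletons.

The next lemma is a weak form of the splitting theorem of Lovitz and Petrov~\cite{LP}. This form has a short direct proof.

\begin{lemma}\label{lem:rank}
Let $X=\{e_l\otimes f_l:l\in I\}$ be a finite connected set. Then
\[
\dim\langle X\rangle\geq\dim\langle e_l:l\in I\rangle,
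\]
and the inequality is strict unless all the $f_l$ are proportional.
\end{lemma}

\begin{proof}
Choose $J\subseteq I$ such that the $e_j$ with $j\in J$ form a basis of $\langle e_l:l\in I\rangle$. The tensors $e_j\otimes f_j$ with $j\in J$ are independent, which gives the inequality.

Suppose that equality holds, so that these tensors form a basis of $\langle X\rangle$. For $l\in I$, write
\[
e_l=\sum_{j\in J}a_je_j\ \text{ and }\ e_l\otimes f_l=\sum_{j\in J}c_j\,e_j\otimes f_j.
\]
Comparing the two expressions gives $a_jf_l=c_jf_j$ for each $j\in J$. Hence $c_j\neq0$ only if $[f_j]=[f_l]$. Now partition $X$ according to the line $[f_l]$. Each part lies in the span of the basis tensors that it contains, so the spans of the parts are independent. As $X$ is connected, there is only one part.
\end{proof}

\begin{lemma}\label{lem:r}
Let $E$ and $F$ be connected configurations, let $a,a'\in[E]$, and let $b,b'\in[F]$. Then in $E\otimes F$ we have
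\[
r((a,b),(a',b'))\geq\max\{r(a,a'),r(b,b')\},
\]
with equality if and only if $a=a'$ or $b=b'$.
\end{lemma}

\begin{proof}
Take a finite connected set $X=\{e_l\otimes f_l\}$ attaining the left-hand side, where $e_l\in E$ and $f_l\in F$. By Lemma~\ref{lem:connected}\,(c), the set $\{e_l\}$ is connected, and it meets $a$ and $a'$. Lemma~\ref{lem:rank} now gives $\dim\langle X\rangle\geq r(a,a')$, with strict inequality if $b\neq b'$. Symmetrically, $\dim\langle X\rangle\geq r(b,b')$, with strict inequality if $a\neq a'$. This proves the inequality, and shows that it is strict when $a\neq a'$ and $b\neq b'$.

If $b=b'=[f]$ with $f\in F$, and $Y\subseteq E$ attains $r(a,a')$, then the connected set $Y\otimes f$ shows that equality holds. The case $a=a'$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:skeleton}
Let $E$ and $F$ be connected configurations. Then $S(E)$ is connected, and $S(E\otimes F)=S(E)\Bbox S(F)$.
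\end{proposition}

\begin{proof}
We show by induction on $r(a,a')$ that points $a$ and $a'$ of $E$ are joined by a path in $S(E)$. This is clear if they are equal or adjacent. Otherwise $\{a,a'\}$ is dispensable, and by induction the point $c$ in Definition~\ref{def:skeleton} is joined to both.

For the second assertion, take distinct points $x=(a,b)$ and $y=(a',b')$ of $E\otimes F$. Suppose first that $a\neq a'$ and $b\neq b'$, and put $z=(a',b)$. By Lemma~\ref{lem:r},
\[
r(x,z)=r(a,a')<r(x,y)\ \text{ and }\ r(z,y)=r(b,b')<r(x,y).
\]
So $\{x,y\}$ is dispensable.

Suppose next that $b=b'$, so that $r(x,y)=r(a,a')$. If a point $c$ makes $\{a,a'\}$ dispensable, then $(c,b)$ makes $\{x,y\}$ dispensable. Conversely, if $z=(c,d)$ makes $\{x,y\}$ dispensable, then Lemma~\ref{lem:r} gives
\[
r(a,c)\leq r(x,z)<r(a,a')\ \text{ and }\ r(c,a')\leq r(z,y)<r(a,a'),
\]
so $\{a,a'\}$ is dispensable. Thus $x$ and $y$ are adjacent exactly when $a$ and $a'$ are. The case $a=a'$ is symmetric.
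\end{proof}

\section{Refinements of product decompositions}\label{sec:refine}

Suppose that a connected graph $\Gamma$ is written in two ways as
\[
\Gamma_1\Bbox\cdots\Bbox\Gamma_m\ \text{ and }\ \Sigma_1\Bbox\cdots\Bbox\Sigma_n,
\]
and fix a vertex $o$. In the first system of coordinates, let $p_i$ be the map that keeps the $i$th coordinate of a vertex and replaces the others by those of $o$. Let $L_i$ be its image. Define $q_j$ and its image $M_j$ in the same way from the second system.

The following lemma is the refinement property behind the Sabidussi--Vizing theorem; see~\cite[Chapter~6]{HIK}, and~\cite{Tar} for metric spaces. We include the proof because our graphs may be infinite.

\begin{lemma}\label{lem:layers}
With the above notation, the following hold:
\begin{enumerate}[\rm(a)]
\item A vertex $x$ lies in $L_i$ if and only if $q_j(x)\in L_i\cap M_j$ for all $j$. Similarly, $x\in M_j$ if and only if $p_i(x)\in L_i\cap M_j$ for all $i$.
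\item $p_iq_j=q_jp_i$ for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In either system, the distance $d$ of $\Gamma$ is the sum of the distances in the coordinates. Let $x,y\in L_i$, and let $z$ take each of its coordinates in the second system from $x$ or from $y$. Then $d(x,z)+d(z,y)=d(x,y)$. Read in the first system, this equality forces $z$ to agree with $x$ and $y$ wherever they agree with each other. Hence $z\in L_i$. Now $q_j(x)$ arises in this way from $x$ and $o$, while $x$ arises from $q_1(x),\ldots,q_n(x)$ by repeating the operation. As $o\in L_i$, this proves the first assertion of~(a), and the second is symmetric.

For any vertex $x$, the unique vertex of $L_i$ nearest to $x$ is $p_i(x)$. Since $d(x,y)=\sum_jd(q_j(x),q_j(y))$, it follows from~(a) that $q_jp_i(x)$ is the unique vertex of $L_i\cap M_j$ nearest to $q_j(x)$. For $y\in M_j$ we have
\[
d(x,y)=d(x,q_j(x))+d(q_j(x),y).
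\]
Therefore $q_jp_i(x)$ is the unique vertex of $L_i\cap M_j$ nearest to $x$. By symmetry, so is $p_iq_j(x)$.
\end{proof}

We now lift this from points to vectors.

\begin{proposition}\label{prop:refine}
Let $E_1,\ldots,E_m$ be connected configurations, and let $F_1,\ldots,F_n$ be configurations. Then every isomorphism $T\colon\bigotimes_iE_i\to\bigotimes_jF_j$ has a refinement.
\end{proposition}

\begin{proof}
Use $T$ to identify both products with one configuration $Z$. By Lemma~\ref{lem:connected}\,(c), $Z$ and all the $F_j$ are connected. Proposition~\ref{prop:skeleton} shows that $S(Z)$ is a connected graph with
\[
S(Z)=S(E_1)\Bbox\cdots\Bbox S(E_m)=S(F_1)\Bbox\cdots\Bbox S(F_n).
\]
Fix $z_0=e_1\otimes\cdots\otimes e_m=f_1\otimes\cdots\otimes f_n$ in $Z$, where $e_i\in E_i$ and $f_j\in F_j$. We use the notation of Lemma~\ref{lem:layers} with $o=[z_0]$.

Substituting a variable vector for $e_i$ in $z_0$ identifies $E_i$ with $\{z\in Z:[z]\in L_i\}$. In the same way we identify $F_j$ with $\{z\in Z:[z]\in M_j\}$. The two decompositions of $Z$ then become isomorphisms
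\[
\mu\colon\bigotimes_iE_i\to Z\ \text{ and }\ \nu\colon\bigotimes_jF_j\to Z,
\]
with $T=\nu^{-1}\mu$. Both send $z_0\otimes\cdots\otimes z_0$ to $z_0$, and for $x_i\in E_i$ and $y_j\in F_j$ we have
\begin{equation}\label{eq:coordinates}
p_i[\mu(x_1\otimes\cdots\otimes x_m)]=[x_i]\ \text{ and }\ q_j[\nu(y_1\otimes\cdots\otimes y_n)]=[y_j].
\end{equation}

Let $G_{ij}=E_i\cap F_j$, which is a configuration containing $z_0$. By~\eqref{eq:coordinates} and Lemma~\ref{lem:layers}\,(a), the vector $\nu(y_1\otimes\cdots\otimes y_n)$ lies in $E_i$ if and only if $y_j\in G_{ij}$ for all $j$. Hence $\nu$ restricts to an isomorphism $\alpha_i\colon\bigotimes_jG_{ij}\to E_i$. Likewise, $\mu$ restricts to an isomorphism $\beta_j\colon\bigotimes_iG_{ij}\to F_j$. We obtain two isomorphisms
\[
\Phi=\mu\circ(\alpha_1\otimes\cdots\otimes\alpha_m)\ \text{ and }\ \Psi=\nu\circ(\beta_1\otimes\cdots\otimes\beta_n)\circ\Theta
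\]
from $G=\bigotimes_i\bigotimes_jG_{ij}$ to $Z$. In particular, $G$ is connected.

Let $g=\bigotimes_i\bigotimes_jg_{ij}$ with $g_{ij}\in G_{ij}$. Then~\eqref{eq:coordinates} and Lemma~\ref{lem:layers}\,(b) give
\[
q_jp_i[\Phi g]=[g_{ij}]=p_iq_j[\Psi g]=q_jp_i[\Psi g]
\]
for all $i$ and $j$. A point of $Z$ is determined by its images under the maps $q_jp_i$, so $[\Phi g]=[\Psi g]$. Thus every element of $G$ is an eigenvector of $\Psi^{-1}\Phi$. By Lemma~\ref{lem:connected}\,(b) this map is a scalar, and taking all $g_{ij}=z_0$ shows that the scalar is $1$. So $\Phi=\Psi$, which is~\eqref{eq:refinement}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}\,(a)}\label{sub:a}

Let $T\colon\bigotimes_iA_i\to\bigotimes_jB_j$ be an isomorphism between products of irreducible objects.

Consider first cones with the minimal product, or normed spaces with the projective product. By Lemma~\ref{lem:dictionary}, the configurations $E(A_i)$ are connected and $T$ is an isomorphism from $\bigotimes_iE(A_i)$ to $\bigotimes_jE(B_j)$. Proposition~\ref{prop:refine} provides a refinement $(G_{ij},\alpha_i,\beta_j)$. By Lemma~\ref{lem:dictionary}\,(c), we have $G_{ij}=E(P_{ij})$ for some objects $P_{ij}$. Parts~(a) and~(b) of that lemma show that $\alpha_i\colon\bigotimes_jP_{ij}\to A_i$ and $\beta_j\colon\bigotimes_iP_{ij}\to B_j$ are isomorphisms of objects, as required.

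For cones with the maximal product, or normed spaces with the injective product, apply this to the isomorphism $(T^*)^{-1}$ between the products of the duals. Taking inverse adjoints in~\eqref{eq:refinement} then gives a refinement of $T$.

It remains to treat systems, with either product. Let $(P_{ij},\alpha_i,\beta_j)$ be a refinement of $T$ as an isomorphism of cones. Let $u_i$ and $v_j$ be the units of $A_i$ and $B_j$, composed with $\alpha_i$ and $\beta_j$ respectively. As $T$ preserves the unit,
\begin{equation}\label{eq:units}
\prod_iu_i\Big(\bigotimes_jx_{ij}\Big)=\prod_jv_j\Big(\bigotimes_ix_{ij}\Big)
\end{equation}
for all vectors $x_{ij}$. Fix nonzero $g_{ij}\in P_{ij}$. Divide each $\alpha_i$ by the positive number $u_i(\bigotimes_jg_{ij})$, and each $\beta_j$ by $v_j(\bigotimes_ig_{ij})$. By~\eqref{eq:units}, this preserves~\eqref{eq:refinement}. We may therefore assume that all these numbers equal $1$.

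Let $u_{ij}(x)$ be the common value of the two sides of~\eqref{eq:units} when $x_{ij}=x$ and $x_{i'j'}=g_{i'j'}$ at all other positions. Then $u_{ij}$ is positive on $P_{ij}\setminus\{0\}$. Letting only the $i$th row vary in~\eqref{eq:units} gives $u_i=\bigotimes_ju_{ij}$, and letting only the $j$th column vary gives $v_j=\bigotimes_iu_{ij}$. So the systems $(P_{ij},u_{ij})$ give a refinement of $T$.

\subsection{Proof of Theorem~\ref{thm:main}\,(b)}

Factorizations into primes exist by induction on the dimension, and the factors of an irreducible object are irreducible by Lemma~\ref{lem:summands}.

Let $T$ be as in the statement, and take a refinement of it. Since the $A_i$ and $B_j$ are prime, each row and each column of the array $(P_{ij})$ has exactly one entry of dimension greater than $1$. Hence $m=n$, and these entries are the $P_{\sigma(j)j}$ for a permutation $\sigma$. Every one-dimensional object is isomorphic to the identity object for $\otimes$, so the other entries may be deleted. Now~\eqref{eq:refinement} says that $T$ has the form~\eqref{eq:expected} with $T_j=\beta_j\alpha_{\sigma(j)}^{-1}$.

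\subsection{Proof of Theorem~\ref{thm:main}\,(c)}

Factor each $A_i$ into primes, and assume that the stated condition holds. By~(b), an automorphism $T$ of the product permutes the prime factors and acts on them by isomorphisms. If $A_i$ is not prime, then it is coprime to every other $A_j$. Its prime factors are thus permuted among themselves, which defines an automorphism of $A_i$. The remaining prime factors are those $A_i$ that are prime. Hence $T$ has the form~\eqref{eq:expected}.

If the condition fails, then after renumbering we have $A_1=Q\otimes P$ and $A_2=P\otimes R$, where $P$ and $Q$ have dimension greater than $1$. Let $T$ exchange the two copies of $P$. Take nonzero vectors $x_1,\ldots,x_n$ in the underlying spaces of $A_1,\ldots,A_n$, where $x_1$ has tensor rank $2$ with respect to $Q\otimes P$ and $x_2$ has tensor rank $1$ with respect to $P\otimes R$. Then $T(x_1\otimes\cdots\otimes x_n)$ has rank $2$ with respect to $A_1\otimes(A_2\otimes\cdots\otimes A_n)$. Maps of the form~\eqref{eq:expected} preserve elementary tensors, so $T$ is unexpected.

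\section{Reducible factors and Banach spaces}\label{sec:appl}

\subsection{Proof of Theorem~\ref{thm:reducible}}

By Lemma~\ref{lem:summands}, the sectors are the irreducible summands of $A$. So an automorphism of $A$ is the same as a permutation of the sectors together with an isomorphism from each sector to its image. Theorem~\ref{thm:main}\,(b) describes these isomorphisms, and~(a) follows. (For a sector without atoms, the tensor product in~(a) is to be read as an isomorphism of one-dimensional objects.)

For~(b), suppose first that no matching separates two atoms of one party, and let $T$ be an automorphism. Every separable vector is a sum of vectors $x=x_1\otimes\cdots\otimes x_n$, where $x_i$ lies in the cone of an irreducible summand of $A_i$. On the sector containing $x$, the map $T$ sends all the atoms of party $i$ to a single party. Hence $Tx=y_1\otimes\cdots\otimes y_n$ where, up to a nonnegative scalar, $y_j$ is the tensor product of the images of those $x_i$ that are sent to party $j$. Each $y_j$ lies in the cone of $A_j$, so $Tx$ is separable.

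Conversely, suppose that a matching sends atoms $P$ and $Q$ of one party to atoms $P'$ and $Q'$ of distinct parties $j$ and $l$. Choose an isomorphism between the two sectors that realizes the matching. Extend it to an automorphism $T$ of $A$, using its inverse on the second sector if the two are distinct, and the identity on all other sectors.

We use the theorem of Aubrun, Lami, Palazuelos and Pl\'avala~\cite{ALPP}: the minimal and maximal products of two cones coincide only if one of the cones is simplicial, that is, a direct sum of half-lines. The cones of $P$ and $Q$ are irreducible of dimension greater than $1$, so there is a vector $\omega$ in $P\tmax Q$ that is not in $P\tmin Q$. Let $x$ be the tensor product of $\omega$ with nonzero vectors from the cones of the other atoms of the first sector. Since $P$ and $Q$ belong to the same party, $x$ is separable.

On party $j$, project onto the summand that occurs in the second sector, and then apply the units of all its atoms except $P'$. Do the same on party $l$ with $Q'$, and apply the unit on every other party. Each of these maps sends cone into cone. Their tensor product therefore sends separable vectors into $P'\tmin Q'$. However, it sends $Tx$ to a positive multiple of the image of $\omega$ under isomorphisms $P\to P'$ and $Q\to Q'$. So $Tx$ is not separable, which completes the proof.

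\begin{remark}\label{rem:counter}
Let $Q$ be a system whose cone is the cone over a square, and let $I$ be a one-dimensional system. Then $Q$ is irreducible of dimension $3$. The systems $A_1=(Q\tmax Q)\oplus I\oplus I$ and $A_2=Q$ are prime, since their dimensions $11$ and $3$ are prime numbers. Exchanging the last two atoms of the sector $(Q\tmax Q)\tmax Q$ separates the two atoms of the first party. Thus Conjecture~\ref{conj}\,(b) fails for this pair.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}}

Take one indeterminate for each isomorphism class of irreducible primes. Assign to an irreducible object the monomial given by its prime factors, and to any object the sum of the monomials of its irreducible summands. By Lemma~\ref{lem:summands} and Theorem~\ref{thm:main}\,(b), this nonzero polynomial is a complete isomorphism invariant, and it is multiplicative. A polynomial ring over $\mathbb{Z}$ has no zero divisors, so~(a) follows.

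Let $K=P_1\tmax\cdots\tmax P_h$ with irreducible prime cones $P_i$. By Theorem~\ref{thm:main}\,(b), the image of $\prod_i\Aut(P_i)$ has finite index in $\Aut(K)$. The kernel consists of the $h$-tuples of positive scalars with product $1$. Hence
\[
\beta(K)-1=\sum_{i=1}^h(\beta(P_i)-1),
\]
and this also holds for a half-line, with $h=0$. Consequently,
\begin{equation}\label{eq:beta}
\beta(K\tmax L)=\beta(K)+\beta(L)-1
\end{equation}
for irreducible cones $K$ and $L$. By Lemma~\ref{lem:summands}, $\beta$ is additive on direct sums. Moreover, $\beta(K^*)=\beta(K)$ and $\pi(C,D)\cong C^*\tmax D$. Summing~\eqref{eq:beta} over the $st$ sectors of $C^*\tmax D$ gives~(b).

\subsection{Proof of Theorem~\ref{thm:Banach}}

The following lemma is known; see Ruess and Stegall~\cite{RS}, and Lima and Olsen~\cite{LO} for complex scalars. We give a proof that covers both fields.

\begin{lemma}\label{lem:RS}
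For nonzero Banach spaces $X$ and $Y$, we have
\[
\ext((X\tinj Y)^*)=\ext(X^*)\otimes\ext(Y^*).
\]
\end{lemma}

\begin{proof}
Let $K$ be the product of the unit balls of $X^*$ and $Y^*$, with their weak$^*$ topologies. The unit ball of $(X\tinj Y)^*$ is the weak$^*$ closed convex hull of the compact set $\{\xi\otimes\eta:(\xi,\eta)\in K\}$. By Milman's theorem each extreme point has the form $\xi\otimes\eta$, and then $\xi$ and $\eta$ must be extreme. Also, each element of the ball equals $\int\xi\otimes\eta\,d\lambda$ for some Radon probability measure $\lambda$ on $K$.

Let $e\in\ext(X^*)$ and $f\in\ext(Y^*)$, and let $\lambda$ represent $e\otimes f$. Take unit vectors $y_l\in Y$ with $f(y_l)\to1$, and a weak$^*$ cluster point $h\in L^\infty(\lambda)$ of the functions $(\xi,\eta)\mapsto\eta(y_l)$. Then $|h|\leq1$ and $e=\int h\xi\,d\lambda$. An extreme point is the barycentre only of its Dirac measure, so $h\xi=e$ almost everywhere. It follows that $|h|=1$ and $\xi\otimes\eta=e\otimes\bar h\eta$ almost everywhere. Hence $f=\int\bar h\eta\,d\lambda$, and so $\bar h\eta=f$ almost everywhere. Thus $\xi\otimes\eta=e\otimes f$ almost everywhere. If $e\otimes f$ is the midpoint of two elements of the ball, we apply this to the average of their representing measures and find that both equal $e\otimes f$.
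\end{proof}

Use the given isometry to identify both completed products with one Banach space $M$. By Lemma~\ref{lem:RS},
\[
\ext(M^*)=\bigotimes_i\ext(X_i^*)=\bigotimes_j\ext(Y_j^*)
\]
as configurations, with $\Lambda$ the group of scalars of modulus $1$. Proposition~\ref{prop:refine} gives configurations $G_{ij}$ and identifications
\[
\ext(X_i^*)=\bigotimes_jG_{ij}\ \text{ and }\ \ext(Y_j^*)=\bigotimes_iG_{ij},
\]
under which each array $(g_{ij})\in\prod_{i,j}G_{ij}$ defines the same functional on $M$ through its rows as through its columns.

The extreme points of a dual ball form a norming set. So $M$ embeds isometrically into the bounded functions of the array $(g_{ij})$, with the supremum norm. In the same way, $X_i$ embeds into the functions of the $i$th row, and $Y_j$ into the functions of the $j$th column. Then $M$ is the closed span of the products $x_1\cdots x_m$ with $x_i\in X_i$, and also of the products $y_1\cdots y_n$ with $y_j\in Y_j$.

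Fix a base array. To \emph{restrict} a function to a set of positions, give all other variables their base values. Evaluation at a base row or column is a nonzero functional on the corresponding factor. Hence the restrictions of $M$ to the $i$th row form $X_i$, and its restrictions to the $j$th column form $Y_j$. Let $P_{ij}$ be the closure of the space of restrictions of $M$ to the position $(i,j)$. Restricting $X_i$ or $Y_j$ to this position gives the same space.

Restricting the products $y_1\cdots y_n$ to the $i$th row shows that $X_i$ is the closed span of the products $\prod_jw_{ij}$ with $w_{ij}\in P_{ij}$. The injective norm can be computed on norming sets of functionals, so $X_i=P_{i1}\tinj\cdots\tinj P_{in}$ isometrically. Likewise $Y_j=P_{1j}\tinj\cdots\tinj P_{mj}$. Finally, the function $\prod_{i,j}w_{ij}$ is the same element of $M$ whether its factors are grouped by rows or by columns. This gives~\eqref{eq:refinement} and completes the proof.

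\begin{remark}\label{rem:Fock}
The following example is modelled on the beam splitter of quantum optics. Let $X$ be the completion of $\mathbb{C}[z]$ in the norm $\sup_z|f(z)|e^{-|z|^2}$, which is a space of entire functions. For $a\in\mathbb{C}$, the function $e^{2\bar az}$ lies in $X$, and its weighted modulus peaks only at $a$. So the weighted evaluation at $a$ belongs to $\ext(X^*)$. If $R$ is the projection onto an $\ell_\infty$-summand, then $R^*$ fixes or annihilates each element of $\ext(X^*)$. Thus $R$ is multiplication by the entire function $R1$, whose values lie in $\{0,1\}$. Hence $X$ has no nontrivial $\ell_\infty$-decomposition.

The space $X\tinj X$ is the completion of $\mathbb{C}[z,w]$ for the weight $e^{-|z|^2-|w|^2}$, and it has the surjective isometry
\[
(Tf)(z,w)=f\Big(\frac{z+w}{\sqrt2},\frac{z-w}{\sqrt2}\Big).
\]
Put $(Uf)(z,w)=f(z,0)$ and $V=T^{-1}UT$, and suppose that $T$ has a refinement. The function $1$ and the evaluation at the origin are elementary tensors preserved by $T$. Contracting along rows and columns, as in Subsection~\ref{sub:a}, shows that they are products of four vectors $g_{ij}$ and of four functionals $u_{ij}$ respectively, where we may take $u_{ij}(g_{ij})=1$. Then $U$ and $V$ are both tensor products of maps that act on $P_{ij}$ as $\id$ or as $x\mapsto u_{ij}(x)g_{ij}$, so they commute. But $VUw=0$ and $UVw=z/2$. Therefore $T$ has no refinement.
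\end{remark}

\begin{thebibliography}{99}

\bibitem{AlS}
E. Alfsen and F. Shultz, Unique decompositions, faces, and automorphisms of separable states, \emph{J. Math. Phys.} 51 (2010), 052201.

\bibitem{AR}
S. W. Al-Safi and J. Richens, Reversibility and the structure of the local state space, \emph{New J. Phys.} 17 (2015), 123001.

\bibitem{AS}
S. W. Al-Safi and A. J. Short, Reversible dynamics in strongly non-local Boxworld systems, \emph{J. Phys. A} 47 (2014), 325303.

\bibitem{ALPP}
G. Aubrun, L. Lami, C. Palazuelos and M. Pl\'avala, Entangleability of cones, \emph{Geom. Funct. Anal.} 31 (2021), 181--205.

\bibitem{FLPS}
S. Friedland, C.-K. Li, Y.-T. Poon and N.-S. Sze, The automorphism group of separable states in quantum information theory, \emph{J. Math. Phys.} 52 (2011), 042203.

\bibitem{GT}
M. S. Gowda and J. Tao, On the bilinearity rank of a proper cone and Lyapunov-like transformations, \emph{Math. Program.} 147 (2014), 155--170.

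\bibitem{GMCD}
D. Gross, M. M\"uller, R. Colbeck and O. C. O. Dahlsten, All reversible dynamics in maximally nonlocal theories are trivial, \emph{Phys. Rev. Lett.} 104 (2010), 080402.

\bibitem{HIK}
R. Hammack, W. Imrich and S. Klav\v{z}ar, \emph{Handbook of Product Graphs}, 2nd ed., CRC Press, 2011.

\bibitem{Jar}
K. Jarosz, Isometries between injective tensor products of Banach spaces, \emph{Pacific J. Math.} 121 (1986), 383--396.

\bibitem{Kit}
Y. Kitaoka, \emph{Arithmetic of Quadratic Forms}, Cambridge University Press, 1993.

\bibitem{LO}
\AA. Lima and G. Olsen, Extreme points in duals of complex operator spaces, \emph{Proc. Amer. Math. Soc.} 94 (1985), 437--440.

\bibitem{LP}
B. Lovitz and F. Petrov, A generalization of Kruskal's theorem on tensor decomposition, \emph{Forum Math. Sigma} 11 (2023), e27.

\bibitem{Orl}
M. Orlitzky, Lyapunov rank of polyhedral positive operators, \emph{Linear Multilinear Algebra} 66 (2018), 992--1000.

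\bibitem{RSA}
J. G. Richens, J. H. Selby and S. W. Al-Safi, Entanglement is an inevitable feature of any non-classical theory, arXiv:1610.00682.

\bibitem{RS}
W. M. Ruess and C. P. Stegall, Extreme points in duals of operator spaces, \emph{Math. Ann.} 261 (1982), 535--546.

\bibitem{Tar}
C. Tardif, Prefibers and the Cartesian product of metric spaces, \emph{Discrete Math.} 109 (1992), 283--288.

\bibitem{WQX}
X. Wang, Y.-L. Qin and B. Xia, The existence of unexpected automorphisms in direct product graphs, arXiv:2509.26170.

\end{thebibliography}

\end{document}
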